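\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}
\def\Sbep{\widehat{\mathbb E}}
\def\cSbep{\widehat{\mathcal E}}
\def\Capc{\mathbb V}
\def\R{\mathbb R}
\def\Sym{\mathbb S}
\def\tr{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\bf The uniqueness theorem and the central limit problem for sums of independent random variables under sub-linear expectations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On a probability space, the limit law of a sum of uniformly small independent random variables records only a total mean and a total variance. We prove that under a sub-linear expectation it records the whole course of the summation. For real random variables, the limit law determines the sets of possible means and variances at all intermediate times, in their order, up to a time change and a deterministic drift. For random vectors without mean uncertainty the same is true, except inside time intervals that carry no uncertainty. No non-degeneracy and no regularity in time are assumed. The proof rests on an inversion formula which takes the place of the characteristic function. As an application we obtain necessary and sufficient conditions, free of moment assumptions, for the convergence in distribution of the row sums of a real triangular array with negligible maximal term. The convergence of the row sums alone implies the invariance principle, and the limit is infinitely divisible only when it is a shifted $G$-distribution.
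\end{abstract}

\section{Introduction and main results}

The classical central limit problem has a complete answer. If the largest of the independent random variables $X_{n1},\dots,X_{nk_n}$ tends to zero in probability, then their sum $S_n$ converges in distribution if and only if the sum of the truncated means and the sum of the truncated variances converge. The conditions are necessary because a normal law determines its two parameters. In this paper we solve the same problem under the sub-linear expectations of Peng \cite{Peng08,Peng10}.

Peng proved the central limit theorem for identically distributed summands. Zhang \cite{Zhang19} found necessary and sufficient conditions for it, and treated random vectors in \cite{ZhangVec}. For summands that are not identically distributed, sufficient conditions were given by Li and Shi \cite{LiShi}, Rokhlin \cite{Rokhlin}, Hu \cite{Hu} and Zhang \cite{ZhangLind}. These conditions ask the uncertainty to have asymptotically the same shape all along the row. For instance, \cite{ZhangLind} requires the lower and upper variances of the normalized summands to satisfy $\sum_k|\underline\sigma_{nk}^2-r\overline\sigma_{nk}^2|\to0$ for a constant $r$.

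Convergence of the total variances is not enough. Song \cite{Song} showed that the sum of two independent non-degenerate $G$-normal variables is $G$-normal only if their variance ratios agree, and that only in this case may the two terms be interchanged. When the shape of the uncertainty varies along the row, the limits are described by a path of convex sets rather than by finitely many numbers. To obtain necessary conditions one has to know how much of this path can be read from the law of the sum, and, as Zhang \cite{Zhang19} stresses, characteristic functions are not available. A generator can be recovered from its semigroup at all small times (see \cite{Peng10}, and \cite{PCP} for a recent general result), but here a single law is given. To our knowledge, Song's theorem on two summands is the closest earlier result on this question.

We show that essentially the whole path can be read from the law. Our main results are the following.
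\begin{itemize}
\item On the line, with arbitrary uncertainty in both the mean and the variance, the law determines the path up to a time change and a deterministic drift (Theorem \ref{thU1}).
\item In $\R^d$, with arbitrary uncertainty in the covariance, the only further freedom is to redistribute the covariance inside intervals on which it is certain (Theorem \ref{thU2}). In particular, a sum of independent $G$-normal vectors determines its summands and their order, apart from the obvious mergers (Corollary \ref{corFree}).
\item These theorems give necessary and sufficient conditions for the convergence of triangular arrays (Theorems \ref{thCLT1} and \ref{thCLT2}).
\end{itemize}
Thus the law of a sum behaves like the signature of a path (cf.\ Hambly and Lyons \cite{HL}), although our method is unrelated to signatures.

The method is seen in the simplest case. Let $N$ be the law at time $1$ of a centered continuous process whose variance rate at time $t$ is only known to lie in $[r(t),1]$. We will see that
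\begin{equation}\label{eqSimple}
\lim_{\lambda\to\infty}\Big\{e^{\lambda^2\tau/2}-N\big[e^{\lambda x-\lambda^2(1-\tau)/2}-x^2\big]\Big\}=\tau+\int_\tau^1r(t)\,dt,\qquad 0<\tau<1 .
\end{equation}
Along a typical path, the conditional upper expectation of the exponential term is very large before time $\tau$ and very small afterwards. So this term forces the largest variance up to time $\tau$, and then leaves the choice to the term $-x^2$.

The general form of (\ref{eqSimple}) is proved in Section \ref{sectInv}, the uniqueness theorems in Section \ref{sectUni}, and the limit theorems in Section \ref{sectCLT}. We end this section with the notation.

Let $(\Omega,\mathscr H,\Sbep)$ be a sub-linear expectation space as in \cite{Peng10,Zhang19}. Thus $\Sbep$ is monotone, sub-additive and positively homogeneous, and it preserves constants. Put $\cSbep[X]=-\Sbep[-X]$ and $\Capc(A)=\inf\{\Sbep[\xi]:I_A\le\xi\in\mathscr H\}$. Let $C_{b,Lip}$ denote the bounded Lipschitz functions. A random vector $Y$ is independent of $X$ if
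$$\Sbep[\varphi(X,Y)]=\Sbep\big[\Sbep[\varphi(x,Y)]|_{x=X}\big],\qquad\varphi\in C_{b,Lip}.$$
A sequence is independent if each term is independent of the vector of its predecessors. The law of $X$ is the functional $\varphi\mapsto\Sbep[\varphi(X)]$ on $C_{b,Lip}$. Convergence in distribution, written $\overset d\to$, is pointwise convergence of laws. We call $X$ tight if $\Capc(|X|\ge x)\to0$ as $x\to\infty$. The symbols $\pr$ and $\ep$ refer to classical probability, and $C$ denotes constants that may change from line to line.

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, let $\Sym$ be the space of symmetric $d\times d$ matrices, and let $\Sym_+$ be the cone of non-negative definite ones. For $z=(p,A)$ and $\theta=(b,a)$ in $\R^d\times\Sym$ put
$$\langle z,\theta\rangle=p\cdot b+\tfrac12\tr(Aa).$$
A \emph{generator} is a function $G(z)=\max_{\theta\in K}\langle z,\theta\rangle$, where $K\subset\R^d\times\Sym_+$ is non-empty, compact and convex. Equivalently, $G$ is finite, sub-linear, and non-decreasing in $A$. It determines $K$. We call $G$ \emph{centered} if $G(e_i,0)=G(-e_i,0)$ for all $i$, and we then put
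$$\|G\|=\sum_{i=1}^dG(e_i,0)+G(0,2I).$$
This quantity is additive in $G$, and $|G(z)|\le C|z|\,\|G\|$.

\begin{definition}
A \emph{profile} is a family $\Theta=(\Theta_t)_{0\le t\le1}$ of non-empty compact convex subsets of $\R^d\times\Sym_+$, contained in one bounded set, whose generators $G_t(z)$ are Borel functions of $t$. We identify profiles that agree almost everywhere, and write
$$g_t(z)=\int_0^tG_s(z)\,ds .$$
A \emph{$\Theta$-process} is a process
\begin{equation}\label{eqProc}
X_t=\int_0^tb_s\,ds+\int_0^ta_s^{1/2}\,dB_s
\end{equation}
on any filtered probability space with a Brownian motion $B$, where the control $\theta_t=(b_t,a_t)\in\Theta_t$ is progressively measurable. Taking suprema over all $\Theta$-processes, we define
$$\mathbb E^\Theta[F]=\sup\ep[F(X)],\qquad N_\Theta[\varphi]=\sup\ep[\varphi(X_1)].$$
We write $c+N_\Theta$ for the law $\varphi\mapsto N_\Theta[\varphi(c+\cdot)]$.
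\end{definition}

This is the control representation of $G$-expectations; see Denis, Hu and Peng \cite{DHP}, and Nutz \cite{Nutz} for time-dependent sets. A profile is \emph{mean-certain} if $\Theta_t\subset\{0\}\times\Sym_+$, and we then drop $p$ and $b$ from the notation. When $\Theta_t$ does not depend on $t$, $N_\Theta$ is Peng's $G$-distribution, which is the $G$-normal distribution in the mean-certain case.

A profile is \emph{normalized} if $G_t$ is centered and $\|G_t\|$ equals a constant $T\ge0$ for almost all $t$. Then $\|g_t\|=Tt$. This only fixes the drift and the time scale (Remark \ref{remNorm}).

Finally, suppose that $g_0=0$, and that $g_t-g_s$ is a generator bounded by $C|z|(t-s)$ for all $s<t$. Differentiating in $t$, first for rational $z$, shows that $g$ comes from a unique profile.

\section{An inversion formula}\label{sectInv}

We use the standard facts on measurable set-valued maps \cite[Chapter 8]{AF}. Sets of maximizers, sub-level sets and nearest-point projections depend measurably on $t$. Also, the compact convex set $\Gamma(s,t)$ with generator $g_t-g_s$ consists of the integrals over $[s,t]$ of the measurable selections of $\Theta$.

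The controls are bounded, so uniformly over all $\Theta$-processes
\begin{equation}\label{eqTail}
\pr\big(\|X\|_\infty\ge x\big)\le Ce^{-x^2/C}.
\end{equation}
Hence $N_\Theta[\varphi]$ is finite for continuous $\varphi$ of at most exponential growth, and these values are determined by the values on $C_{b,Lip}$. If $X$ and $X'$ are given by (\ref{eqProc}) with the same $B$ and bounded controls $\theta$ and $\theta'$, then Doob's inequality and $|a^{1/2}-a'^{1/2}|^2\le C|a-a'|$ give
\begin{equation}\label{eqStab}
\ep\|X-X'\|_\infty^2\le C\,\ep\int_0^1|\theta_t-\theta_t'|\,dt .
\end{equation}

We begin with a routine discretization. Let $\mathscr L$ be the set of bounded functionals on $D([0,1],\R^d)$ that are Lipschitz for the supremum norm. For $\theta=(b,a)$, let $\gamma_\theta$ be the normal law with mean $b$ and covariance $a$. For a partition $\pi=\{0=t_0<\dots<t_m=1\}$ and $F\in\mathscr L$, put $f_m(y_1,\dots,y_m)=F(\sum_jy_jI_{[t_j,1]})$ and
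\begin{equation}\label{eqRec}
f_{j-1}(y_1,\dots,y_{j-1})=\max_{\theta\in\Gamma(t_{j-1},t_j)}\int f_j(y_1,\dots,y_{j-1},y)\,\gamma_\theta(dy),\qquad R^\pi[F]=f_0 .
\end{equation}
For a path $x$, let $x^\pi$ be the right-continuous step function which agrees with $x$ on $\pi$ and jumps only there.

\begin{lemma}\label{lemDisc}
For $F\in\mathscr L$, $R^\pi[F]\to\mathbb E^\Theta[F]$ along the partitions directed by refinement.
\end{lemma}

{\bf Proof.} Since $\ep\sup_{s\le r\le t}|X_r-X_s|^4\le C(t-s)^2$, we have
\begin{equation}\label{eqMesh}
\sup_X\ep\|X-X^\pi\|_\infty\to0\quad\text{as the mesh of $\pi$ tends to }0 .
\end{equation}
The functions $f_j$ are Lipschitz, so nearly maximizing points in (\ref{eqRec}) can be chosen as countably valued Borel functions of $(y_1,\dots,y_{j-1})$. Writing each point as the integral of a selection of $\Theta$, we obtain a $\Theta$-process. Therefore $R^\pi[F]\le\sup_X\ep[F(X^\pi)]$.

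Conversely, any control can be approximated in $L^2(dt\otimes\pr)$ by adapted step processes with finitely many values. Project such a step process onto $\Theta_t$. This does not increase its distance to the control, so by (\ref{eqStab}) the resulting $\Theta$-process $X'$ is close to the original one. If $\pi$ contains the step times, then given the past at $t_{j-1}$ the increment $X'_{t_j}-X'_{t_{j-1}}$ is normal with parameters in $\Gamma(t_{j-1},t_j)$. Hence $\ep[F(X'^\pi)]\le R^\pi[F]$. The two bounds and (\ref{eqMesh}) prove the lemma. $\Box$

\medskip
Let $\Theta[s,t]$ be the profile equal to $\Theta$ on $[s,t]$ and to $\{0\}$ elsewhere. Apply the lemma to $F(x)=\varphi(x(1))$ and to partitions containing $r<s<t$. The functions in (\ref{eqRec}) have a common bound and a common Lipschitz constant, so their convergence is locally uniform. We obtain
\begin{equation}\label{eqDPP}
N_{\Theta[r,t]}[\varphi]=N_{\Theta[r,s]}\big[x\mapsto N_{\Theta[s,t]}[\varphi(x+\cdot)]\big].
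\end{equation}
Thus concatenating profiles corresponds to adding independent random vectors.

\begin{remark}\label{remNorm}
Subtracting a deterministic function from $b$ makes every $G_t$ centered and only shifts $N_\Theta$. By Lemma \ref{lemDisc}, taking $\|g_t\|/\|g_1\|$ as the new time (if $g_1\neq0$) does not change $N_\Theta$. So every $N_\Theta$ equals $c+N_{\Theta'}$ for some $c$ and some normalized $\Theta'$.
\end{remark}

We now come to the main tool. For $u\in\R^d\setminus\{0\}$ let
$$V(t)=2g_t(0,uu^\top)$$
be the upper variance in the direction $u$ accumulated up to time $t$. Let $\Theta_t^u$ be the set of points of $\Theta_t$ which maximize $u^\top au$ and, subject to this, maximize $u\cdot b$. Let $\Theta^{u,\tau}$ be the profile equal to $\Theta^u_t$ for $t<\tau$ and to $\Theta_t$ for $t\ge\tau$.

\begin{theorem}\label{thInv}
Suppose that $d=1$ or that $\Theta$ is mean-certain. Let $0<v<V(1)$ be such that the equation $V(\tau)=v$ has only one solution, and put
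$$h_\lambda(x)=\exp\big\{\lambda u\cdot x-\lambda^2(V(1)-v)/2\big\}.$$
Then, for every continuous $\varphi$ of at most exponential growth,
\begin{equation}\label{eqInv}
\lim_{\lambda\to\infty}\big(N_\Theta[\varphi+h_\lambda]-N_\Theta[h_\lambda]\big)=N_{\Theta^{u,\tau}}[\varphi].
\end{equation}
\end{theorem}

The condition on $v$ excludes at most countably many values. Formula (\ref{eqSimple}) is the case $\varphi(x)=-x^2$.

\medskip
{\bf Proof.} Denote the difference on the left of (\ref{eqInv}) by $J_\lambda$. Replacing $\varphi$ by $\varphi'$ changes both $J_\lambda$ and the right side by at most $N_\Theta[|\varphi-\varphi'|]$. By (\ref{eqTail}) we may therefore assume that $\varphi\in C_{b,Lip}$.

For $\lambda\ge1$ put $z_\lambda=(\lambda u,\lambda^2uu^\top)$ and
$$\delta_t(\theta)=G_t(z_\lambda)-\langle z_\lambda,\theta\rangle\in[0,C\lambda^2],\qquad\theta\in\Theta_t .$$
For a $\Theta$-process $X$ let
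$$Z_t=h_\lambda(X_t)\exp\{g_1(z_\lambda)-g_t(z_\lambda)\}.$$
By It\^o's formula, $Z_t+\int_0^tZ_s\delta_s(\theta_s)\,ds$ is a martingale. Hence
$$\ep[h_\lambda(X_1)]=Z_0-\ep\int_0^1Z_t\delta_t(\theta_t)\,dt .$$
There is a control with $\delta_t(\theta_t)\equiv0$. So $N_\Theta[h_\lambda]=Z_0$, $J_\lambda\ge-\|\varphi\|_\infty$, and
\begin{equation}\label{eqPen}
J_\lambda=\sup_X\ep\Big[\varphi(X_1)-\int_0^1Z_t\delta_t(\theta_t)\,dt\Big].
\end{equation}
Since $|g_t(z_\lambda)-\lambda^2V(t)/2|\le C\lambda$, we have
$$\big|\log Z_t-\lambda u\cdot X_t-\lambda^2(v-V(t))/2\big|\le C\lambda .$$
Fix $0<\eta<\min(\tau,1-\tau)$. Then $V(\tau-\eta)<v<V(\tau+\eta)$. So there is $\kappa>0$ such that, for all large $\lambda$,
\begin{align}
Z_t&\ge e^{\kappa\lambda^2}&&\text{if } t\le\tau-\eta\text{ and }u\cdot X_t\ge-\sqrt\lambda,\label{eqBig}\\
Z_t&\le e^{-\kappa\lambda^2}&&\text{if } t\ge\tau+\eta\text{ and }u\cdot X_t\le\sqrt\lambda.\label{eqSmall}
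\end{align}

Next let $\Theta_t(\lambda,j)=\{\theta\in\Theta_t:\delta_t(\theta)\le j\}$ for $j=0,1$. We claim that both sets converge to $\Theta_t^u$ in the Hausdorff distance as $\lambda\to\infty$. If $(b^*,a^*)\in\Theta_t^u$ and $(b,a)\in\Theta_t(\lambda,1)$, then
$$\lambda u\cdot(b^*-b)+\tfrac12\lambda^2u^\top(a^*-a)u\le1,$$
and the second term on the left is non-negative. So $u\cdot(b^*-b)\le1/\lambda$ and $u^\top(a^*-a)u\le C/\lambda$. Thus all limit points of $\Theta_t(\lambda,1)$ lie in $\Theta_t^u$. This proves the claim, because $\Theta_t^u$ is a single point when $d=1$, and $\Theta_t^u=\Theta_t(\lambda,0)$ in the mean-certain case. Let $\epsilon_\lambda(t)$ be the larger of the two Hausdorff distances. By bounded convergence, $\int_0^1\epsilon_\lambda(t)\,dt\to0$.

\emph{The upper bound.} For each $\lambda$ choose $X$ within $1/\lambda$ of the supremum in (\ref{eqPen}). Then $\ep\int_0^1Z_t\delta_t(\theta_t)\,dt\le2\|\varphi\|_\infty+1$. By (\ref{eqBig}) and (\ref{eqTail}),
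$$\int_0^{\tau-\eta}\pr\big(\delta_t(\theta_t)>1\big)\,dt\le\pr\Big(\inf_tu\cdot X_t<-\sqrt\lambda\Big)+Ce^{-\kappa\lambda^2}\to0 .$$
It follows that $\ep\int_0^1\operatorname{dist}(\theta_t,\Theta_t^{u,\tau})\,dt\le C\eta+o(1)$. Project $\theta_t$ onto $\Theta_t^{u,\tau}$ and use (\ref{eqStab}). This gives
$$\limsup_{\lambda\to\infty}J_\lambda\le N_{\Theta^{u,\tau}}[\varphi]+C\sqrt\eta .$$

\emph{The lower bound.} Let $X$ be a $\Theta^{u,\tau}$-process with control $\theta$, and let $\bar\theta_t$ be the projection of $\theta_t$ onto $\Theta_t(\lambda,0)$. Define a $\Theta$-process $X'$ as follows. It uses $\bar\theta$ up to time $\tau+\eta$. It then uses $\theta$ up to the time
$$\rho=\inf\{t\ge\tau+\eta:u\cdot X_t'\ge\sqrt\lambda\}\wedge1,$$
and it uses $\bar\theta$ again after $\rho$. For $X'$ the integrand in (\ref{eqPen}) vanishes outside $[\tau+\eta,\rho]$. By (\ref{eqSmall}) the integral is at most $C\lambda^2e^{-\kappa\lambda^2}$. The control $\theta'$ of $X'$ satisfies
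$$\ep\int_0^1|\theta_t'-\theta_t|\,dt\le\int_0^\tau\epsilon_\lambda(t)\,dt+C\eta+C\pr(\rho<1)=C\eta+o(1),$$
by (\ref{eqTail}). Hence $\liminf_\lambda J_\lambda\ge\ep[\varphi(X_1)]-C\sqrt\eta$, by (\ref{eqStab}).

The constants in front of $\sqrt\eta$ do not depend on $\eta$. Letting $\eta\to0$ and taking the supremum over $X$ proves (\ref{eqInv}). $\Box$

\section{The uniqueness of the profile}\label{sectUni}

The first theorem concerns real random variables. It allows any dependence between the uncertain mean and the uncertain variance.

\begin{theorem}\label{thU1}
Let $d=1$, and let $\Theta$ and $\Theta'$ be normalized profiles. Then $c+N_\Theta=c'+N_{\Theta'}$ if and only if $c=c'$ and $\Theta_t=\Theta_t'$ for almost all $t$.
\end{theorem}

In higher dimensions there must be an exception, because classical normal laws commute. Call $t\in(0,1)$ \emph{classical} if $\Theta_s$ is a single point for almost all $s$ in a neighborhood of $t$. Let $\mathcal T(\Theta)$ be the closed set obtained by removing the classical times from $[0,1]$. The second theorem says that this is the only exception. From now on, primed symbols refer to $\Theta'$.

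\begin{theorem}\label{thU2}
Let $d\ge1$, and let $\Theta$ and $\Theta'$ be normalized mean-certain profiles. Then $N_\Theta=N_{\Theta'}$ if and only if $g_t=g_t'$ for all $t\in\mathcal T(\Theta)$. In particular, if $\Theta$ has no classical times, then $N_\Theta=N_{\Theta'}$ implies $\Theta=\Theta'$.
\end{theorem}

Call a list $\Sigma_1,\dots,\Sigma_m$ of non-empty compact convex subsets of $\Sym_+$ \emph{reduced} if no set is $\{0\}$, and no two neighbors are proportional or are both single points. Any list can be reduced without changing the law of the sum below, by deleting the sets $\{0\}$ and adding up such neighbors.

\begin{corollary}\label{corFree}
Let $\xi_1,\dots,\xi_m$ be independent $G$-normal vectors whose covariance sets form a reduced list. Then the law of $\xi_1+\dots+\xi_m$ determines $m$ and the ordered list $\Sigma_1,\dots,\Sigma_m$.
\end{corollary}

This contains the two theorems of Song \cite{Song} quoted in the introduction. For the proofs we need two lemmas.

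\begin{lemma}\label{lemTotal}
\begin{description}
\item[\rm (i)] For normalized $\Theta$, the law $c+N_\Theta$ determines $c$, and it determines whether $\Theta$ is mean-certain.
\item[\rm (ii)] Among all profiles with $d=1$, and among all mean-certain profiles, $N_\Theta$ determines $g_1$.
\end{description}
\end{lemma}

{\bf Proof.} (i) The values of $c+N_\Theta$ at the functions $\pm e_i\cdot x$ are $\pm e_i\cdot c+g_1(e_i,0)$. The profile is mean-certain if and only if $g_1(e_i,0)=0$ for all $i$.

(ii) In the mean-certain case, $N_\Theta[\frac12x^\top Ax]=g_1(A)$. For $d=1$, the process $\exp\{\lambda X_t-\int_0^t(\lambda b_s+\lambda^2a_s/2)\,ds\}$ is a martingale, so
$$N_\Theta[e^{\lambda x}]=e^{g_1(\lambda,\lambda^2)},\qquad N_\Theta[-e^{\lambda x}]=-e^{-g_1(-\lambda,-\lambda^2)},\qquad\lambda\in\R .$$
The positive multiples of the vectors $\pm(\lambda,\lambda^2)$ are dense in $\R^2$, and $g_1$ is continuous and positively homogeneous. $\Box$

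\begin{lemma}\label{lemKer}
Let $(K_s)$ be a family of symmetric operators on a finite-dimensional Euclidean space, non-decreasing in $s$ in the sense of quadratic forms. Then only finitely many subspaces occur as $\ker K_s$.
\end{lemma}

{\bf Proof.} It is enough to show that $\ker K=\ker K'$ whenever $K\le K'$ have the same numbers of positive, zero and negative eigenvalues. Let $L$ be the span of the eigenvectors of $K'$ with non-positive eigenvalues. The form of $K$ is non-positive on $L$, and hence on $L+\ker K$. The dimension of such a subspace is at most the number of non-positive eigenvalues of $K$, which is $\dim L$. So $\ker K\subset L$.

For $x\in\ker K$ we now have $0=(Kx,x)\le(K'x,x)\le0$. As $x\in L$, this gives $K'x=0$. The two kernels have the same dimension, so they coincide. $\Box$

\bigskip
{\bf Proof of Theorem \ref{thU1}.} Suppose that the two laws are equal. By Lemma \ref{lemTotal}, $c=c'$ and $g_1=g_1'$. In particular $T=T'$ and, with $u=1$, $V(1)=V'(1)$. Thus the functions $h_\lambda$ in Theorem \ref{thInv} are the same for the two profiles.

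For all but countably many $v\in(0,V(1))$, the equations $V(\tau)=v$ and $V'(\tau')=v$ have unique solutions. Theorem \ref{thInv} then gives $N_{\Theta^{1,\tau}}=N_{\Theta'^{\,1,\tau'}}$. Each $\Theta_t^1$ is a single point, and the integral of these points over $[0,\tau]$ has the form $(\beta,v)$. Lemma \ref{lemTotal} (ii), applied to the two new profiles, yields
$$(g_1-g_\tau)(p,A)+p\beta+Av/2=(g_1'-g_{\tau'}')(p,A)+p\beta'+Av/2 .$$
So $(g_\tau-g'_{\tau'})(p,A)=p(\beta-\beta')$. Both generators are centered, so $\beta=\beta'$ and $g_\tau=g'_{\tau'}$. Then $T\tau=T\tau'$, and $T\ge V(1)>0$ gives $\tau=\tau'$.

The closed set $\{t:g_t=g_t'\}$ therefore contains $0$, $1$, and every $t$ for which $V(t)$ lies outside a fixed countable set. Suppose that $(s,t)$ is a component of its complement. The continuous function $V$ takes only countably many values on $(s,t)$, so it is constant there. Hence $V'(t)-V'(s)=V(t)-V(s)=0$. By the normalization, $\Theta_r=\Theta_r'=[-T,T]\times\{0\}$ for almost all $r\in(s,t)$. Thus $g=g'$ on $(s,t)$, a contradiction. So $g=g'$ on $[0,1]$, and $\Theta=\Theta'$. $\Box$

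\bigskip
{\bf Proof of Theorem \ref{thU2}.} We first note that $g_t-g_s$ is linear if and only if $\Theta_r$ is a single point for almost all $r\in(s,t)$. This follows from $G_r(A)+G_r(-A)\ge0$.

\emph{Sufficiency.} Let $I_1,I_2,\dots$ be the components of $[0,1]\setminus\mathcal T(\Theta)$. The increments of $g$ and $g'$ over $I_j$ are equal and linear. So on $I_j$ both profiles consist of single points, and they produce the same classical normal law. By (\ref{eqDPP}), replacing $\Theta$ by $\Theta'$ on $I_1,\dots,I_j$ does not change $N_\Theta$.

The derivatives of $g$ and $g'$ agree almost everywhere on $\mathcal T(\Theta)$. So the modified profile differs from $\Theta'$ only on $\bigcup_{i>j}I_i$, and the measure of this set tends to zero. Projecting the controls and using (\ref{eqStab}), we get $N_\Theta=N_{\Theta'}$.

\emph{Necessity.} Suppose that $N_\Theta=N_{\Theta'}$, so that $g_1=g_1'$. Theorem \ref{thInv} compares the two profiles in a time scale that depends on the direction $u$. The main task is to show that these time scales fit together. Write $U=uu^\top$.

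\emph{Step 1. If $g_t(U)=g_s'(U)$, then $g_t-g_s'$ is invariant under translation by multiples of $U$.}

Fix $A\in\Sym$ and $y\in\R$, and put $\Delta_t=g_t(A+yU)-g_t(A)$. For all but countably many $v\in(0,V(1))$, Theorem \ref{thInv} applies to both profiles, with $V(\tau)=V'(\tau')=v$. Let $g_\tau^u$ be the integral over $[0,\tau]$ of the generators of $\Theta_t^u$. By Lemma \ref{lemTotal} (ii),
$$g_1-g_\tau+g_\tau^u=g_1'-g_{\tau'}'+g_{\tau'}'^{\,u}.$$
Since $u^\top au$ is constant on $\Theta_t^u$, we have $g_\tau^u(A+yU)=g_\tau^u(A)+yv/2$, and the same holds for $g_{\tau'}'^{\,u}$. Hence $\Delta_\tau=\Delta'_{\tau'}$.

On the other hand, $|G_r(A+yU)-G_r(A)|\le|y|G_r(U)$ because $\Theta_r\subset\Sym_+$. So $|\Delta_t-\Delta_\tau|\le|y|\,|V(t)-V(\tau)|/2$, and similarly for $\Delta'$. Letting $v\to V(t)=V'(s)$ gives $\Delta_t=\Delta_s'$. If $V(1)=0$, both sides are zero by the same bound. This proves Step 1.

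\medskip
Give $\Sym$ the inner product $(A,A')=\tr(AA')$. For a Lipschitz function $f$ on $\Sym$, let $Hf$ be the Hessian at $0$ of the convolution of $f$ with the standard Gaussian density. It is a symmetric operator on $\Sym$ that depends linearly on $f$. If $f$ is invariant under translation by multiples of $U$, then $(Hf)U=0$. If $f$ is convex, then $Hf$ is the integral of the Gaussian density against the Hessian measure of $f$. In that case $Hf\ge0$, and $Hf=0$ if and only if $f$ is affine.

Consequently $m(t)=\tr Hg_t$ is continuous and non-decreasing, and it is constant near $t\in(0,1)$ exactly when $t$ is classical. Define $m'$ in the same way from $g'$.

\emph{Step 2. For each $t$ there is $s_0$ with $Hg_t=Hg'_{s_0}$.}

The family $K_s=H(g_s'-g_t)$ is non-decreasing in $s$. For each $u\ne0$, the intermediate value theorem gives $s(u)$ with $g'_{s(u)}(U)=g_t(U)$. By Step 1,
\begin{equation}\label{eqKer}
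K_{s(u)}\,uu^\top=0 .
\end{equation}
By Lemma \ref{lemKer}, $\R^d$ is therefore a finite union of algebraic sets of the form $\{u:uu^\top\in\ker K_s\}$. A proper algebraic subset has measure zero, so one of these sets is all of $\R^d$. The matrices $uu^\top$ span $\Sym$, so $K_{s_0}=0$ for some $s_0$.

\emph{Step 3. If $0<m(t)<m(1)$ and $m'$ takes the value $m(t)$ only once, then $g_t=g_t'$.}

If $q<r$ and $m'(q)<m'(r)$, then $H(g_r'-g_q')$ is non-negative and not zero. So $\big(H(g_r'-g_q')U,U\big)$ is a non-negative polynomial in $u$ which is not identically zero. Call $u$ generic if all these polynomials, for rational $q$ and $r$, are positive at $u$. Almost every $u$ is generic.

Take $s_0$ from Step 2, so that $m'(s_0)=m(t)$, and let $u$ be generic. Suppose that $s(u)\ne s_0$. Then $m'(s(u))\ne m'(s_0)$, so between $s(u)$ and $s_0$ there are rationals $q<r$ with $m'(q)<m'(r)$. By monotonicity,
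$$\big|\big((K_{s(u)}-K_{s_0})U,U\big)\big|\ge\big(H(g_r'-g_q')U,U\big)>0 .$$
This contradicts (\ref{eqKer}) and $K_{s_0}=0$. Thus $s(u)=s_0$ for every generic $u$.

By Step 1, $g_t-g'_{s_0}$ is invariant under translations in a set of directions that spans $\Sym$. It vanishes at $0$, so $g_t=g'_{s_0}$. The normalization gives $t=s_0$, which proves Step 3.

\medskip
Step 3 excludes only countably many values of $m(t)$. If $t\in\mathcal T(\Theta)\cap(0,1)$, then $m$ maps every neighborhood of $t$ onto a set containing a non-degenerate interval. So $t$ is a limit of times to which Step 3 applies, and $g_t=g_t'$ by continuity. $\Box$

\bigskip
{\bf Proof of Corollary \ref{corFree}.} Let $w_j=\max\{\tr a:a\in\Sigma_j\}$ and $T=\sum_jw_j$. By (\ref{eqDPP}) the sum has the law $N_\Theta$, where $\Theta$ takes the values $T\Sigma_j/w_j$ on consecutive intervals of lengths $w_j/T$.

Suppose that a second reduced list, with profile $\Theta'$, gives the same law. By Theorem \ref{thU2}, $g=g'$ on $\mathcal T(\Theta)\cup\mathcal T(\Theta')$. As in the sufficiency proof, a classical time of either profile is then classical for the other. Since the lists are reduced, both profiles are constant on each interval of classical times. Hence $g=g'$ everywhere. Neighboring values of $\Theta$ are distinct, so $\Theta$ determines the list. $\Box$

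\section{Central limit theorem}\label{sectCLT}

For each $n$, let $X_{n1},\dots,X_{nk_n}$ be independent tight random vectors in $\R^d$, and let $S_n=\sum_kX_{nk}$. Throughout this section the array is infinitesimal:
\begin{equation}\label{eqUAN}
\max_k\Capc(|X_{nk}|\ge\epsilon)\to0\quad\text{for all }\epsilon>0 .
\end{equation}
Let $\widetilde X_{nk}$ be obtained from $X_{nk}$ by replacing each coordinate $x$ by $(-1)\vee x\wedge1$. Taking expectations coordinatewise, put
$$c_{nk}=\tfrac12\big(\Sbep[\widetilde X_{nk}]+\cSbep[\widetilde X_{nk}]\big),\qquad c_n=\sum_kc_{nk},\qquad Y_{nk}=\widetilde X_{nk}-c_{nk}.$$
Then
$$G_{nk}(p,A)=\Sbep\big[p\cdot Y_{nk}+\tfrac12Y_{nk}^\top AY_{nk}\big]$$
is a centered generator. Let $w_{nk}=\|G_{nk}\|$ and $w_n=\sum_kw_{nk}$. Assign to the $k$-th term the time $t_{nk}=(w_{n1}+\dots+w_{nk})/w_n$, with $t_{nk}=1$ if $w_n=0$. Define
$$g_{n,t}=\sum_{k:\,t_{nk}\le t}G_{nk},\qquad W_n(t)=\sum_{k:\,t_{nk}\le t}Y_{nk},\qquad0\le t\le1 .$$
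The negligibility of the maximal term is expressed by the condition
\begin{equation}\label{eqMax}
\sum_k\Capc(|X_{nk}|\ge\epsilon)\to0\quad\text{for all }\epsilon>0 .
\end{equation}

\begin{theorem}\label{thCLT1}
Let $d=1$. The following statements are equivalent.
\begin{description}
\item[\rm (a)] Condition (\ref{eqMax}) holds, and $S_n$ converges in distribution to a tight random variable.
\item[\rm (b)] $S_n\overset d\to c+N_\Theta$ for some $c\in\R$ and some normalized profile $\Theta$.
\item[\rm (c)] Condition (\ref{eqMax}) holds, $c_n$ has a finite limit, and $g_{n,t}(p,A)$ has a finite limit for every $t\in[0,1]$ and all $p,A\in\R$.
\end{description}
When they hold, $c=\lim_nc_n$, $g_t=\lim_ng_{n,t}$, and
\begin{equation}\label{eqFCLT}
\Sbep[F(W_n)]\to\mathbb E^\Theta[F]\quad\text{for all }F\in\mathscr L .
\end{equation}
\end{theorem}

\begin{theorem}\label{thCLT2}
Let $d\ge1$, and let $\Theta$ be a normalized mean-certain profile. Then $S_n\overset d\to c+N_\Theta$ if and only if (\ref{eqMax}) holds, $c_n\to c$, and
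$$g_{n,t}(p,A)\to g_t(A)\quad\text{for all }t\in\mathcal T(\Theta),\ p\in\R^d,\ A\in\Sym .$$
If $\Theta$ has no classical times, then $S_n\overset d\to c+N_\Theta$ implies (\ref{eqFCLT}).
\end{theorem}

The last implication is false for classical random vectors when $d\ge2$. Every $N_\Theta$ does occur as a limit: by (\ref{eqDPP}), one may give $X_{nk}$ the law $N_{\Theta[(k-1)/n,k/n]}$.

Call a law \emph{infinitely divisible} if, for every $n$, it is the law of a sum of $n$ independent and identically distributed tight random variables. By Khintchine's theorem, all limits of classical infinitesimal arrays have this property. Among the limits in Theorem \ref{thCLT1}, only the shifted $G$-distributions have it.

\begin{corollary}\label{corID}
Let $d=1$, and let $\Theta$ be normalized. Then $N_\Theta$ is infinitely divisible if and only if $\Theta_t$ is the same set for almost all $t$.
\end{corollary}

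The new ingredients in the proofs are Theorems \ref{thU1} and \ref{thU2}. The rest consists of three lemmas of a standard kind. The second of them follows the weak convergence method of Dolinsky, Nutz and Soner \cite{DNS}.

By tightness and the representation theorem for sub-linear expectations \cite{DHP,Peng10}, there is a convex and weakly compact set $\mathcal P_{nk}$ of probability measures on $\R^d$ such that
$$\Sbep[\varphi(X_{nk})]=\max_{\mu\in\mathcal P_{nk}}\int\varphi\,d\mu,\qquad\varphi\in C_{b,Lip}.$$
A \emph{scenario} is a classical probability law for the $n$-th row under which the conditional law of each $X_{nk}$, given its predecessors, belongs to $\mathcal P_{nk}$. It is a \emph{product scenario} if the terms are classically independent. The definition of independence, with nearly maximizing measures chosen as in the proof of Lemma \ref{lemDisc}, shows that for $f\in C_{b,Lip}$
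$$\Sbep[f(X_{n1},\dots,X_{nk_n})]=\sup_{\text{scenarios}}\ep[f(X_{n1},\dots,X_{nk_n})].$$
By (\ref{eqUAN}), $\max_k|c_{nk}|\to0$ and $\max_kw_{nk}\to0$. In every scenario, the conditional mean of $Y_{nk}$ has length at most $\sum_iG_{nk}(e_i,0)\le w_{nk}$.

\begin{lemma}\label{lemComp}
\begin{description}
\item[\rm (i)] If (\ref{eqMax}) holds and $S_n$ converges in distribution to a tight limit, then $c_n$ and $w_n$ are bounded.
\item[\rm (ii)] If $w_n$ is bounded, then every subsequence has a further subsequence along which $g_{n,t}\to g_t$ for all $t$, where $g$ comes from a normalized profile.
\end{description}
\end{lemma}

{\bf Proof.} (i) Under any sequence of product scenarios, the sums $\sum_k\widetilde X_{nk}$ form a tight sequence. Their terms are independent and uniformly bounded. So their variances are bounded, since otherwise the classical Lindeberg theorem would contradict tightness. Their means are then bounded too.

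Choosing scenarios that attain $\Sbep[\pm e_i\cdot Y_{nk}]$ for every $k$, we see that $e_i\cdot c_n\pm\sum_kG_{nk}(e_i,0)$ is bounded. Hence $c_n$ and $\sum_kG_{nk}(e_i,0)$ are bounded, and so is $\sum_k|\ep Y_{nk}|^2$ in any product scenario. Now choose scenarios that attain $\Sbep[|Y_{nk}|^2]$ for every $k$. The bound on the variances shows that $\sum_k\Sbep[|Y_{nk}|^2]$ is bounded. So $w_n$ is bounded.

(ii) We have $\big|\|g_{n,t}\|-tw_n\big|\le\max_kw_{nk}\to0$. Hence, for $s<t$, the centered generator $g_{n,t}-g_{n,s}$ is bounded by $C|z|(t-s+o(1))$. A diagonal argument gives a subsequence along which $w_n\to T$ and $g_{n,t}(z)\to g_t(z)$ for all $t$ and $z$. Each $g_t-g_s$ is a centered generator with $\|g_t-g_s\|=T(t-s)$, and $g_0=0$. So $g$ comes from a normalized profile. $\Box$

\begin{lemma}\label{lemSuff}
Suppose that (\ref{eqMax}) holds and that $g_{n,t}\to g_t$ for all $t$, where $g$ comes from a profile $\Theta$. Then (\ref{eqFCLT}) holds, and $S_n-c_n\overset d\to N_\Theta$.
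\end{lemma}

{\bf Proof.} By (\ref{eqMax}), the second assertion follows from the first. Let $\Gamma_{nk}$ be the set of pairs $(\ep Y_{nk},\ep Y_{nk}Y_{nk}^\top)$ obtained as the law of $X_{nk}$ ranges over $\mathcal P_{nk}$. It is compact and convex, and its generator is $G_{nk}$. So, in the Hausdorff distance,
\begin{equation}\label{eqHaus}
\sum_{k:\,s<t_{nk}\le t}\Gamma_{nk}\to\Gamma(s,t).
\end{equation}
The sequence $w_n=\|g_{n,1}\|$ is bounded. In every scenario, the squared lengths of the conditional means of the $Y_{nk}$ sum to at most $w_n\max_kw_{nk}\to0$. Thus sums of conditional covariances and sums of conditional second moments differ by $o(1)$.

\emph{The upper bound.} Take any sequence of scenarios. Let $D_n(t)$ and $Q_n(t)$ be the sums of the conditional means and of the conditional covariances of the $Y_{nk}$ with $t_{nk}\le t$, and let $M_n=W_n-D_n$. The increments of $(D_n,Q_n)$ over $(s,t]$ are at most $C(t-s)+o(1)$, uniformly. The martingale $M_n$ has predictable covariation $Q_n$. Its jumps are bounded, and by (\ref{eqMax}) the largest one tends to zero in probability.

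Hence $(M_n,D_n,Q_n)$ is tight and its limit points $(M,D,Q)$ are continuous \cite[VI.3.26 and VI.4.13]{JS}. The fourth moments of $M_n(1)$ are bounded, by the martingale Rosenthal inequality. So $M$ and $MM^\top-Q$ are martingales for the filtration of $(M,D,Q)$.

By (\ref{eqHaus}), the increment of $(D,Q)$ over each interval $(s,t]$ lies in $\Gamma(s,t)$. So $(D,Q)$ is Lipschitz, and its derivative $(b_t,a_t)$ lies in $\Theta_t$ for almost all $t$. On an extension of the probability space, $M=\int a^{1/2}\,dB$ for a Brownian motion $B$. Thus $D+M$ is a $\Theta$-process. Since Skorokhod convergence to a continuous path is uniform, we conclude that
\begin{equation}\label{eqUpper}
\limsup_n\Sbep[F(W_n)]\le\mathbb E^\Theta[F],\qquad F\in\mathscr L .
\end{equation}

\emph{The lower bound.} Fix a partition $\pi$, and let $f_j$ be as in (\ref{eqRec}). Put $f_{n,m}=f_m$ and
$$f_{n,j-1}(y_1,\dots,y_{j-1})=\Sbep\big[f_{n,j}\big(y_1,\dots,y_{j-1},W_n(t_j)-W_n(t_{j-1})\big)\big].$$
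By independence, $f_{n,0}=\Sbep[F(W_n^\pi)]$.

Suppose that $\liminf_nf_{n,j}\ge f_j$ pointwise. All these functions have a common bound and a common Lipschitz constant, so $(f_j-f_{n,j})^+\to0$ locally uniformly. Let $\theta\in\Gamma(t_{j-1},t_j)$. By (\ref{eqHaus}), there are product scenarios under which the mean and the covariance of $W_n(t_j)-W_n(t_{j-1})$ converge to $\theta$. By (\ref{eqMax}) and the classical Lindeberg theorem, the law of this increment converges to $\gamma_\theta$. Therefore $\liminf_nf_{n,j-1}\ge f_{j-1}$.

By induction, $\liminf_n\Sbep[F(W_n^\pi)]\ge R^\pi[F]$. Applying (\ref{eqUpper}) to the functional $x\mapsto\|x-x^\pi\|_\infty\wedge1$, we obtain
$$\liminf_n\Sbep[F(W_n)]\ge R^\pi[F]-C\sup_X\ep\|X-X^\pi\|_\infty .$$
Lemma \ref{lemDisc} and (\ref{eqMesh}) finish the proof. $\Box$

\begin{lemma}\label{lemFeller}
If $S_n\overset d\to c+N_\Theta$ for some profile $\Theta$, then (\ref{eqMax}) holds.
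\end{lemma}

{\bf Proof.} Fix $\epsilon>0$. Choose product scenarios with $\pr(|X_{nk}|\ge\epsilon/2)\ge\Capc(|X_{nk}|\ge\epsilon)$ for all $n$ and $k$. They give a classical infinitesimal array whose row sums are tight. Let $\mu$ be the limit law of the row sums along a subsequence. It is infinitely divisible, and it is dominated by $c+N_\Theta$ on $C_{b,Lip}$.

By (\ref{eqTail}), $\int e^{\alpha|x|^2}d\mu<\infty$ for some $\alpha>0$. An infinitely divisible law with this property has zero L\'evy measure \cite[Theorem 26.1]{Sato}. The sums of the laws of the terms converge to the L\'evy measure away from the origin \cite[Chapter 15]{Kal}. So $\sum_k\pr(|X_{nk}|\ge\epsilon/2)\to0$ along the subsequence. Every subsequence contains one of this kind, and (\ref{eqMax}) follows. $\Box$

\bigskip
{\bf Proof of Theorem \ref{thCLT1}.} Statement (b) implies (a), by Lemma \ref{lemFeller} and (\ref{eqTail}).

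Assume (a). By Lemma \ref{lemComp}, every subsequence has a further subsequence along which $c_n\to c$ and $g_{n,t}\to g_t$ for all $t$, for some $c$ and some normalized $\Theta$. By Lemma \ref{lemSuff}, the limit law of $S_n$ is $c+N_\Theta$. By Theorem \ref{thU1}, $c$ and $\Theta$ do not depend on the subsequence. So the whole sequences converge, which is (c).

Assume (c). Then $w_n=\|g_{n,1}\|$ is bounded. By Lemma \ref{lemComp} (ii), the limit of $g_{n,t}$ comes from a normalized profile. Lemma \ref{lemSuff} gives (b) and (\ref{eqFCLT}) for this profile and $c=\lim_nc_n$. By Theorem \ref{thU1}, no other pair $(c,\Theta)$ can occur in (b). $\Box$

\bigskip
{\bf Proof of Theorem \ref{thCLT2}.} On either side of the equivalence, (\ref{eqMax}) holds and $c_n$ and $w_n$ are bounded. For the convergence in distribution this follows from Lemmas \ref{lemFeller} and \ref{lemComp} (i). For the stated conditions it follows from $1\in\mathcal T(\Theta)$. So every subsequence has a further one along which
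$$c_n\to c',\qquad g_{n,t}\to g_t'\ \text{ for all }t,\qquad S_n\overset d\to c'+N_{\Theta'},$$
where $\Theta'$ is normalized.

Suppose that $S_n\overset d\to c+N_\Theta$. By Lemma \ref{lemTotal} (i), $c'=c$ and $\Theta'$ is mean-certain. Theorem \ref{thU2} gives $g'=g$ on $\mathcal T(\Theta)$. This proves the necessity.

Conversely, the conditions give $c'=c$ and $g'=g$ on $\mathcal T(\Theta)$. In particular $g_1'=g_1$, so $\Theta'$ is mean-certain, and $N_{\Theta'}=N_\Theta$ by Theorem \ref{thU2}. This proves the sufficiency. The last assertion follows from Lemma \ref{lemSuff}. $\Box$

\bigskip
{\bf Proof of Corollary \ref{corID}.} If $\Theta_t$ is constant, then $N_\Theta$ is infinitely divisible by (\ref{eqDPP}). Conversely, let $X_{n1},\dots,X_{nn}$ be independent, identically distributed and tight, and let their sum have the law $N_\Theta$. For $\mu\in\mathcal P_{n1}$, the convolution power $\mu^{*n}$ is dominated by $N_\Theta$. Hence $\int x^2d\mu\le N_\Theta[x^2]/n$, and (\ref{eqUAN}) holds. Here $g_{n,t}=n^{-1}\lfloor nt\rfloor g_{n,1}$, so Theorem \ref{thCLT1} gives $g_t=tg_1$. $\Box$

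\begin{remark}
Let $d=1$, $\Sbep[X_{nk}]=\cSbep[X_{nk}]=0$, $\overline\sigma_{nk}^2=\Sbep[X_{nk}^2]$ and $\underline\sigma_{nk}^2=\cSbep[X_{nk}^2]$. Suppose that $\sum_k\overline\sigma_{nk}^2=1$ and that the Lindeberg condition $\sum_k\Sbep[(X_{nk}^2-\epsilon)^+]\to0$ holds for all $\epsilon>0$. Truncation and centering then have a negligible effect. Theorem \ref{thCLT1} says that $S_n$ converges in distribution if and only if
$$L_n(t)=\sum_{k:\ \overline\sigma_{n1}^2+\dots+\overline\sigma_{nk}^2\le t}\underline\sigma_{nk}^2$$
converges for every $t\in[0,1]$. Different limit functions give different laws. The condition of \cite{ZhangLind} quoted in the introduction is a sufficient condition for the limit function to be $rt$.
\end{remark}

\begin{remark}
Two cases are not settled here. The first is mean uncertainty in dimension $d\ge2$. Lemmas \ref{lemComp}--\ref{lemFeller} cover it, and Theorem \ref{thU1} applies to every one-dimensional projection. But we do not know exactly which profiles give the same law. Intervals without variance are a further exception there, since maximal distributions commute. The second case is that of arrays which violate (\ref{eqMax}). For them the law of the sum need not determine the order of the terms, as a classical Poisson term and a classical normal term already show.
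\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} Aubin, J.-P., Frankowska, H.: \emph{Set-Valued Analysis}. Birkh\"auser, Boston (1990)

\bibitem{DHP} Denis, L., Hu, M., Peng, S.: Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths. \emph{Potential Anal.}, \textbf{34}, 139--161 (2011)

\bibitem{DNS} Dolinsky, Y., Nutz, M., Soner, H. M.: Weak approximation of $G$-expectations. \emph{Stochastic Process. Appl.}, \textbf{122}, 664--675 (2012)

\bibitem{HL} Hambly, B., Lyons, T.: Uniqueness for the signature of a path of bounded variation and the reduced path group. \emph{Ann. of Math.}, \textbf{171}, 109--167 (2010)

\bibitem{Hu} Hu, C.: Central limit theorems for sub-linear expectation under the Lindeberg condition. \emph{J. Inequal. Appl.}, \textbf{2018}, 316 (2018)

\bibitem{JS} Jacod, J., Shiryaev, A. N.: \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, Berlin (2003)

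\bibitem{Kal} Kallenberg, O.: \emph{Foundations of Modern Probability}, 2nd ed. Springer, New York (2002)

\bibitem{LiShi} Li, M., Shi, Y. F.: A general central limit theorem under sublinear expectations. \emph{Sci. China Math.}, \textbf{53}, 1989--1994 (2010)

\bibitem{Nutz} Nutz, M.: Random $G$-expectations. \emph{Ann. Appl. Probab.}, \textbf{23}, 1755--1777 (2013)

\bibitem{PCP} Park, J., Criens, D., Park, H.: Valuation reveals uncertainty. arXiv:2606.29572 (2026)

\bibitem{Peng08} Peng, S.: A new central limit theorem under sublinear expectations. arXiv:0803.2656 (2008)

\bibitem{Peng10} Peng, S.: Nonlinear expectations and stochastic calculus under uncertainty. arXiv:1002.4546 (2010)

\bibitem{Rokhlin} Rokhlin, D. B.: Central limit theorem under variance uncertainty. arXiv:1506.01551 (2015)

\bibitem{Sato} Sato, K.: \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge (1999)

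\bibitem{Song} Song, Y.: A note on $G$-normal distributions. arXiv:1410.8225 (2014)

\bibitem{ZhangLind} Zhang, L.-X.: Lindeberg's central limit theorems for martingale like sequences under sub-linear expectations. arXiv:1611.01619 (2016)

\bibitem{Zhang19} Zhang, L.-X.: The convergence of the sums of independent random variables under the sub-linear expectations. arXiv:1902.10872 (2019)

\bibitem{ZhangVec} Zhang, L.-X.: Functional central limit theorems for random vectors under sub-linear expectations. arXiv:1912.04715 (2019)

\end{thebibliography}
\end{document}
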